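\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tP}{\widetilde P}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Maximal hypersurfaces which are not Hodge-expressive]{Maximal hypersurfaces of arbitrary dimension which are not Hodge-expressive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 5$, we construct maximal real cubic hypersurfaces in $\CP^n$ which are not Hodge-expressive, and we compute the Betti numbers of their real loci. The number of Poincar\'e polynomials obtained grows exponentially with $n$. The Betti numbers can exceed the corresponding sums of Hodge numbers by an arbitrarily large factor, and the Euler characteristic can be exponentially far from the signature. The proof starts from two perturbations of the symmetric determinant, governed by two maximal plane sextics, and then raises the dimension one step at a time.
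\end{abstract}

\subjclass[2020]{14P25, 14J70}
\keywords{Maximal real algebraic varieties, Hodge numbers, cubic hypersurfaces}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
The real locus of a real algebraic variety $X$ is written $\R X$. Homology and cohomology have coefficients in $\Z/2\Z$ unless others are specified. We write $P_t$ for the Poincar\'e polynomial of a space or of a pair, $\tP_t$ for the one of reduced homology, and
\[
H_{(x,y)}(X)\ =\ \sum_{i,j}h^{i,j}(X)x^iy^j
\]
for the Hodge polynomial of a non-singular projective variety. A binomial coefficient $\binom{a}{b}$ is zero unless $0\leq b\leq a$.

\section{Introduction}

\subsection{Maximal hypersurfaces and Hodge numbers}
A real algebraic variety $X$ is \emph{maximal} if the Smith--Thom inequality
\[
\sum_i b_i(\R X)\ \leq\ \sum_i b_i(X)
\]
is an equality. Brugall\'e and Schaffhauser \cite{BS} call a non-singular projective real variety \emph{Hodge-expressive} if $H^*(X;\Z)$ has no torsion and $P_t(\R X)=H_{(t,1)}(X)$. Such a variety is maximal. They proved that moduli spaces of vector bundles of coprime rank and degree over a maximal curve are Hodge-expressive, and pointed out that many of the known maximal varieties share this property.

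This is particularly visible for hypersurfaces of large dimension. The only general source of maximal ones is a construction by primitive patchworking announced by Itenberg and Viro, of which an asymptotic version is published \cite{IV}. By a theorem of Renaudineau and Shaw \cite{RS}, a maximal hypersurface obtained in this way is necessarily Hodge-expressive. The paper \cite{BS} ends by noting the lack of a general construction of maximal hypersurfaces in $\CP^n$ which are not Hodge-expressive.

Such hypersurfaces are known for three values of $n$. For $n=3$ they go back to Kharlamov and Viro \cite{Kha,Vir}. For $n=4$, Demory \cite{Dem} constructed examples in all even degrees from $10$ on. For $n=5$, two of the three topological types of maximal cubics classified by Finashin and Kharlamov \cite{FK} are examples. As far as we know, none has been found for $n\geq 6$. The closest result valid in all dimensions is due to Arnal \cite{Arn}, who makes one prescribed Betti number exceed the corresponding sum of Hodge numbers asymptotically in the degree.

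\subsection{Maximal cubics of arbitrary dimension}
In this note we give a construction which works for all $n\geq5$. It shows that, in large dimension, the Hodge numbers are far from determining the Betti numbers of a maximal hypersurface. For $j\geq 0$ and $k\geq 5$, set
\[
c_j(t)=\sum_{i}\binom{j}{3i-j}t^i,
\qquad
D_k(t)=
\begin{cases}
8\,t^{(k-3)/2}(1-t)^2 & \text{if $k$ is odd},\\[2pt]
3\,t^{(k-4)/2}(1-t)^2(1+t) & \text{if $k$ is even}.
\end{cases}
\]
Thus $c_0=1$, $c_1=0$, $c_2=2t$, $c_3=t+t^2$ and $c_4=6t^2$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geq 5$ and let $I$ be any subset of $\{5,\ldots,n\}$. There exists a non-singular real cubic hypersurface $X$ in $\CP^n$ such that
\[
P_t(\R X)\ =\ H_{(t,1)}(X)\ +\ \sum_{k\in I}D_k(t)\,c_{n-k}(t).
\]
This cubic is maximal. It is Hodge-expressive if and only if $I\subset\{n-1\}$.
\end{thm}

The last two assertions follow from the formula. Indeed $H^*(X;\Z)$ has no torsion and $D_k(1)=0$, while $D_kc_{n-k}$ is positive on the interval $(0,1)$ for $k\neq n-1$. Together with \cite{Kha,Dem}, the theorem shows that $\CP^n$ contains a maximal hypersurface which is not Hodge-expressive for every $n\geq 3$. The next statement measures the discrepancy.

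\begin{cor}\label{cor:main}
Let $n\geq 5$.
\begin{enumerate}
\item The real loci of maximal cubics in $\CP^n$ have at least $2^{\lfloor (n-3)/2\rfloor}$ different Poincar\'e polynomials.
\item If $n$ is odd, there is a maximal cubic $X$ in $\CP^n$ with
\[
\chi(\R X)-\sigma(X)\ =\ -32\,(-3)^{(n-5)/2}.
\]
\item If $n=3m$, there is a maximal cubic $X$ in $\CP^n$ with
\[
b_{m-1}(\R X)=4\qquad\text{and}\qquad b_m(\R X)=\binom{n+1}{2}+3\binom{n-6}{3}-2,
\]
whereas $\sum_jh^{m-1,j}(X)=1$ and $\sum_jh^{m,j}(X)=\binom{n+1}{2}+1$. Hence no inequality $b_i(\R X)\leq C\sum_jh^{i,j}(X)$, with $C$ a constant, holds for all maximal hypersurfaces.
\item Let $A_n\subset\Q^n$ be the affine space of sequences $(b_0,\ldots,b_{n-1})$ which satisfy $b_i=b_{n-1-i}$, have the same sum as the Betti numbers of a complex cubic in $\CP^n$, and have $b_i=1$ for $i<\lfloor n/3\rfloor$. Then $A_n$ is affinely spanned by sequences of Betti numbers of real loci of maximal cubics.
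\end{enumerate}
\end{cor}

The primitive Hodge number $h_{\mathrm{prim}}^{i,n-1-i}$ of a cubic is non-zero exactly when $\lfloor n/3\rfloor\leq i\leq n-1-\lfloor n/3\rfloor$. So the last item says that, in this range, there is no linear constraint beyond Poincar\'e duality and maximality.

Our method is specific to degree $3$, and we obtain nothing in higher degrees. It does not rely on the announcement of Itenberg and Viro; the case $I=\emptyset$ gives a proof of their existence statement for cubics.

\medskip
Several ingredients are borrowed. As in \cite{BS}, maximality is obtained by comparing a recursion for real Betti numbers with a recursion for Hodge numbers. The relation between plane sextics and cubic fourfolds close to the symmetric determinant was observed over the complex numbers by Hassett \cite[Section 4.4]{Has}, and its analogue for threefolds by Collino \cite{Col}. Our sextics are built by Hilbert's method \cite{Hil}. The inductive step is a small perturbation of a multiple hyperplane, in the tradition of Viro's constructions. What makes the induction work is a homological condition on a hyperplane section (Definition~\ref{def:good}) which this perturbation reproduces.

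\subsection{Outline of the paper}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:panorama} we describe the first examples and deduce Corollary~\ref{cor:main}.

\section{Construction of maximal cubics}\label{sec:proof}

Sections~\ref{sec:hodge} and~\ref{sec:prelim} contain preliminaries, and Section~\ref{sec:step} the inductive step. The initial cubics are constructed in Sections~\ref{sec:sextics} and~\ref{sec:seed}. The recursion is solved in Section~\ref{sec:betti}.

\subsection{Hodge numbers of cubics}\label{sec:hodge}
Let $X$ be a non-singular cubic in $\CP^n$. By \cite{Gri}, the number $h_{\mathrm{prim}}^{i,n-1-i}(X)$ is the dimension of the part of degree $3(i+1)-(n+1)$ of the Jacobian ring, whose Hilbert series is $(1+s)^{n+1}$. Hence
\begin{equation}\label{eq:hodge}
H_{(t,1)}(X)\ =\ 1+t+\cdots+t^{n-1}+h_n,\qquad\text{where}\quad h_n=t^{-1}c_{n+1}.
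\end{equation}
For instance
\begin{equation}\label{eq:h456}
h_4=5t+5t^2,\qquad h_5=t+20t^2+t^3,\qquad h_6=21t^2+21t^3.
\end{equation}
Multiply the identity $(1+s)^3=3s(1+s)+1+s^3$ by $(1+s)^{j-3}$ and take the coefficient of $s^{3i-j}$. This gives
\begin{equation}\label{eq:recc}
c_j\ =\ 3t\,c_{j-2}+(t+t^2)\,c_{j-3}\qquad\text{for } j\geq 3.
\end{equation}

\subsection{Preliminaries}\label{sec:prelim}
A cubic form $F$ on $\R^{n+1}$, with $n\geq1$, is \emph{regular} if $dF$ does not vanish at any non-zero real zero of $F$. We then set
\[
W(F)=\{F\geq 0\}\subset \Sp^n\qquad\text{and}\qquad p_F=\tP_t(W(F)).
\]

\begin{lem}\label{lem:proj}
One has $p_F(t)=t^{n-1}p_F(1/t)$. Every non-singular real cubic $X$ whose equation is close enough to $F$ satisfies
\[
P_t(\R X)\ =\ 1+t+\cdots+t^{n-1}+p_F .
\]
In particular $p_F(1)\leq h_n(1)$.
\end{lem}

\begin{proof}
The antipodal map identifies $\Sp^n\setminus W(F)$ with the interior of $W(F)$, so the symmetry is Alexander duality. The manifold $\R X$ is isotopic to $R=\{F=0\}\subset\RP^n$. Since $\RP^n\setminus R$ is homeomorphic to the interior of $W(F)$, one has $H_{i+1}(\RP^n,R)\simeq H^{n-1-i}(W(F))$. The degree being odd, generic linear sections of $R$ show that $H_i(R)\to H_i(\RP^n)$ is onto for $i\leq n-1$. Its kernel is therefore isomorphic to $\tH^{n-1-i}(W(F))$, which proves the formula. The last assertion is the Smith--Thom inequality.
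\end{proof}

An \emph{extension} of a regular form $F$ is a regular cubic form $G(w,z)$ on $\R^{n+1}\times\R$ such that $G(w,0)=F(w)$. The equator cuts $W(G)$ into two manifolds with corners
\[
W^\pm(G)=W(G)\cap\{\pm z\geq 0\},\qquad W^+(G)\cap W^-(G)=W(F).
\]
We set
\[
q_G=\tP_t(W^+(G)),\qquad q_G^*(t)=t^nq_G(1/t),\qquad a_G=\tP_t(W^-(G)).
\]

\begin{defi}\label{def:good}
The extension $G$ is \emph{good} if the map $\tH_*(W(F))\to\tH_*(W^+(G))$ is zero.
\end{defi}

\begin{lem}\label{lem:good}
Let $G$ be an extension of $F$.
\begin{enumerate}
\item One has $p_G(1)\geq 2a_G(1)-2p_F(1)$. If equality holds, then $G$ is good.
\item If $G$ is good, then $\tH_*(W(F))\to\tH_*(W^-(G))$ is injective, and
\[
a_G=p_F+q_G^*,\qquad p_G=q_G+q_G^*.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In the open hemisphere $\{z>0\}\simeq\R^{n+1}$, the complement of $W^+(G)$ is antipodal to the interior of $W^-(G)$. Alexander duality in this hemisphere reads
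\begin{equation}\label{eq:dual}
\tH_i(W^-(G))\ \simeq\ H^{n-i}(W^+(G),W(F)).
\end{equation}
Let $r$ be the rank of the map of Definition~\ref{def:good}. By \eqref{eq:dual}, one has $a_G(1)=q_G(1)+p_F(1)-2r$. The Mayer--Vietoris sequence then gives
\[
p_G(1)\ \geq\ q_G(1)+a_G(1)-p_F(1)\ =\ 2a_G(1)-2p_F(1)+2r,
\]
which proves (1).

Suppose that $G$ is good. Then $P_t(W^+(G),W(F))=q_G+tp_F$, so \eqref{eq:dual} and the symmetry of $p_F$ give $a_G=q_G^*+p_F$. A non-zero reduced class of $\{F<0\}\subset\Sp^n$ has linking number $1$ with some reduced cycle of $W(F)$. This cycle bounds in $W^+(G)$, so the class cannot vanish in the complement of $W^+(G)$ in the ball $\{z\geq0\}$. Applying the antipodal map, we obtain the injectivity. The Mayer--Vietoris sequence now gives $p_G=q_G+a_G-p_F=q_G+q_G^*$.
\end{proof}

\subsection{Adding a variable}\label{sec:step}
Two good extensions of the same form, equal or not, can be combined into a good extension of the first one.

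\begin{prop}\label{prop:step}
Let $G$ and $G'$ be good extensions of $F$. For $\lambda>0$ large enough, the form
\[
K(w,x,z)\ =\ G(w,x)+G'(w,-z)-F(w)+\lambda x^2z
\]
is a good extension of $G$, and $q_K=t\,(p_F+q_{G'}^*)$.
\end{prop}

\begin{proof}
Write $K=\Phi+\lambda x^2z$. The restrictions of $K$ to $\{z=0\}$ and $\{x=0\}$ are the regular forms $G(w,x)$ and $G'(w,-z)$. So a real singular zero of $K$ lies in $\{xz\neq0\}$, and it is a critical point of $-\Phi/(x^2z)$ with critical value $\lambda$. This rational function has finitely many critical values. Hence $K$ is an extension of $G$ for large $\lambda$.

Let $M_\pm=\{\pm x\geq 0,\ z\geq 0\}\subset\Sp^{n+2}$ and $U_\pm=M_\pm\cap\{K\geq 0\}$. We claim that $U_+$ and $U_-$ are contractible for large $\lambda$. The two cases are treated in the same way, so consider $U_+$. Since $F$, $G$ and $G'$ are regular, the hypersurface $\{\Phi=0\}$ is smooth along $\partial M_+$ and transverse to its three strata. A partition of unity thus provides a vector field $\xi$ on the sphere such that, at the points of $\partial M_+$,
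\[
\xi x>0\ \text{ if } x=0,\qquad \xi z>0\ \text{ if } z=0,\qquad \xi\Phi>0\ \text{ if }\Phi=0.
\]

Let us show that, for large $\lambda$, one has $\xi K>0$ at all zeros of $K$ in $M_+$. As $\lambda\to+\infty$, these zeros can only accumulate on $\partial M_+$. By compactness, it is enough to argue near a point $u\in\partial M_+$. In the interior of $M_+$, the ratio
\[
\frac{\xi(x^2z)}{x^2z}\ =\ 2\,\frac{\xi x}{x}+\frac{\xi z}{z}
\]
tends to $+\infty$ at $u$. So for any $C\geq0$, one has $\xi(x^2z)\geq Cx^2z$ on some neighbourhood of $u$ in $M_+$. At a zero of $K$ in this neighbourhood, one has $\lambda x^2z=|\Phi|$, hence
\[
\xi K\ \geq\ \xi\Phi+C|\Phi| .
\]
The right-hand side is positive near $u$: take $C=0$ if $\Phi(u)=0$, and $C$ large otherwise.

It follows that the forward flow of $\xi$ preserves both $M_+$ and $U_+$. At time $1$, it sends $M_+$ to a compact subset of its interior, which lies in $U_+$ for large $\lambda$. So $U_+$ is homotopy equivalent to the ball $M_+$, and the claim is proved.

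Now $W^+(K)=U_+\cup U_-$, and $U_+\cap U_-$ is homeomorphic to $W^-(G')$. The Mayer--Vietoris connecting map
\[
\tH_i(W^+(K))\longrightarrow\tH_{i-1}(U_+\cap U_-)
\]
is an isomorphism, so $q_K=t\,a_{G'}=t\,(p_F+q^*_{G'})$. Since $W^\pm(G)\subset U_\pm$, the composition of $\tH_i(W(G))\to\tH_i(W^+(K))$ with this isomorphism factors through the connecting map $\tH_i(W(G))\to\tH_{i-1}(W(F))$. The latter is zero by the injectivity in Lemma~\ref{lem:good}(2). Hence $K$ is good.
\end{proof}

To start the induction, we need a form $F$ on $\R^5$ with two good extensions having different polynomials $q$. They will come from two plane sextics with the same restriction to a conic.

\subsection{Two plane sextics}\label{sec:sextics}
Let $B(v)=v_1^2+v_2^2-v_3^2$, and let $\Gamma=\{B=0\}\subset\RP^2$. We call $\{B\leq0\}$ the inside of $\Gamma$, and $\{B\geq0\}$ its outside. Given a sextic form $g$, set
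\[
\Omega^+(g)=\{B\geq0,\ g\leq0\}\qquad\text{and}\qquad\Omega^-(g)=\{B\leq0,\ g\geq0\}.
\]

\begin{lem}\label{lem:sextics}
There exist sextic forms $g_0=BC_0+\Pi$ and $g_1=BC_1+\Pi$, without real singular points and transverse to $\Gamma$, such that
\[
P_t(\Omega^+(g_0))=P_t(\Omega^-(g_1))=12,\qquad P_t(\Omega^-(g_0))=P_t(\Omega^+(g_1))=7+3t,
\]
and such that the maps $H_1(\Omega^+(g_j))\to H_1(\{B\geq0\})$ are zero.
\end{lem}

\begin{proof}
Let $B'=4v_1^2+\frac14v_2^2-v_3^2$. The set $\{BB'\leq0\}$ is a cycle of four lunes, alternately inside and outside $\Gamma$. Each has one side on $\Gamma$. Choose an inner lune $L_0$ and an outer lune $L_1$.

For $j=0,1$, choose eight points in the interior of the side $L_j\cap\Gamma$, and let $J_j$ be the subarc of this side that they span. Let $\Pi_j$ be a product of four linear forms which vanishes at these points and is positive on $\Gamma\setminus J_j$. Set $C_j=BB'+\delta'\Pi_j$ with $\delta'>0$ small. As $\Pi_j$ is positive at the four corners of the lunes, the set $\{C_j\leq0\}$ consists of four disjoint discs. Three of them miss $\Gamma$: one lies on the same side of $\Gamma$ as $L_j$, and two on the other side. The fourth disc comes from $L_j$. The conic cuts it, along the four arcs where $\Pi_j\leq0$, into a \emph{body} on the side of $L_j$ and four thin \emph{teeth} on the other side. Between consecutive teeth there are three arcs of $J_j$ on which $C_j>0$. Each of them, together with an arc of the boundary of the body, bounds a thin disc on the side of $L_j$, which we call a \emph{notch}.

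The arcs $J_0$ and $J_1$ are disjoint. Choose a product $\Pi'$ of six linear forms having twelve simple zeros on $\Gamma$, positive on $J_0$ and negative on $J_1$. Set $\Pi=\delta\Pi'$ with $0<\delta\ll\delta'$. The curve $\{g_j=0\}$ is a smoothing of the eight nodes of $\{BC_j=0\}$, and it meets $\Gamma$ transversally at the zeros of $\Pi$.

Away from $\Gamma$, the set $\Omega^+(g_j)\cup\Omega^-(g_j)$ is a small deformation of $\{C_j\leq0\}$. Along the arcs of $\Gamma$ where $C_j>0$, it also contains the thin strip lying between $\Gamma$ and the branch $B=-\Pi/C_j$. This strip is inside $\Gamma$ where $\Pi>0$, and outside where $\Pi<0$. At a node, $B$ and $C_j$ are local coordinates. Our choice of the sign of $\Pi$ on $J_j$ shows that the strip is glued there to the body, while the tooth is detached from $\Gamma$.

Consequently the three strips between the teeth close up the three notches, and turn the body into a disc with three holes. The two strips starting from the ends of $J_j$ stop at the first zeros of $\Pi$, and do not change the homotopy type. Each of the eleven other arcs between consecutive zeros of $\Pi$ gives a thin disc: five are on the side of $L_j$, and six on the other side. Altogether we find:
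\begin{itemize}
\item on the side of $L_j$, one disc with three holes and $5+1$ discs;
\item on the other side, $4+6+2$ discs.
\end{itemize}
This gives the Poincar\'e polynomials. The three loops of $\Omega^+(g_1)$ surround notches, so they bound outside $\Gamma$.
\end{proof}

\subsection{The case $n=5$}\label{sec:seed}

\begin{prop}\label{prop:seed}
There exists a regular cubic form $F$ on $\R^5$, with $p_F=5t+5t^2$, which has two good extensions $G_0$ and $G_1$ such that
\[
q_{G_0}=10t^2+t^3\qquad\text{and}\qquad q_{G_1}=3t+2t^2+6t^3 .
\]
\end{prop}

\begin{proof}
Identify $\R^6$ with the space of real symmetric $3\times3$ matrices $A=(a_{kl})$, in such a way that the last coordinate is $z=a_{11}+a_{22}-a_{33}$. Then $z(vv^T)=B(v)$. With the notation of Lemma~\ref{lem:sextics}, choose quadratic forms $\widehat C_j$ and a cubic form $\widehat\Pi$ on $\R^6$ such that $\widehat C_j(vv^T)=C_j(v)$ and $\widehat\Pi(vv^T)=\Pi(v)$. For small $\epsilon>0$, set
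\[
G_j\ =\ \det+\,\epsilon\,\big(z\widehat C_j+\widehat\Pi\big).
\]
These two forms have the same restriction $F$ to $\{z=0\}$. Fix $j$, and write $G$ and $g$ for $G_j$ and $g_j$. Let $M$ be the hemisphere $\{z\geq0\}$ of $\Sp^5$, which we view as the set of rays of $\R^6$. We study the set
\[
S=M\cap\{G\leq 0\},
\]
which is antipodal to $W^-(G)$.

\medskip\noindent\emph{Step 1: the set $\Theta=M\cap\{\det<0\}$.}
Removing $\partial M$ from $\Theta$ does not change its homotopy type. The negative definite matrices with $z>0$ form a non-empty convex cone. Any other matrix of $\Theta$ has exactly one negative eigenvalue, whose eigenline is a point $L\in\RP^2$. The matrices admitting $L$ as an eigenline form a vector bundle over $\RP^2$. In this bundle, the conditions of being negative on $L$, positive definite on $L^\perp$, and of having $z>0$ define an open set with convex fibres. These fibres are non-empty, since $B$ takes a positive value on every plane. Hence $\Theta$ is homotopy equivalent to the disjoint union of a point and $\RP^2$, and
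\[
\tP_t(\Theta)=1+t+t^2 .
\]

\medskip\noindent\emph{Step 2: normal form.}
At a matrix $A$ of rank $2$, the differential of $\det$ is the trace pairing with the adjugate of $A$. The adjugate has rank $1$, so this differential is not a multiple of $z$. Hence the only singular zeros of $\det$, on $M$ and on $\partial M$, are the matrices of rank $1$. They form a surface $Z=Z^+\sqcup Z^-$, transverse to $\partial M$, where
\[
Z^\pm=\{\pm vv^T\}\cap M\ \simeq\ \{\pm B\geq0\}\subset\RP^2 .
\]
The normal space to $Z^\pm$ at $\pm vv^T$ is the space of symmetric endomorphisms $b$ of the plane $v^\perp$. On it, the Hessian of $\det$ is a positive multiple of $\pm\det b$. It is non-degenerate, of index $2$ along $Z^+$ and of index $1$ along $Z^-$.

Take a tubular neighbourhood of $Z$ whose fibres over $\partial Z$ lie in $\partial M$, and apply the Morse lemma in the fibres, with the base point and $\epsilon$ as parameters. We obtain Euclidean bundles $E_+$ and $E_-$ over $Z$, a number $\rho>0$ independent of $\epsilon$, and a neighbourhood of $Z$
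\[
T\simeq\{(y_+,y_-)\in E_+\oplus E_-\ :\ |y_+|,|y_-|\leq\rho\}
\]
on which
\begin{equation}\label{eq:normal}
G\ =\ |y_+|^2-|y_-|^2+\epsilon\gamma_\epsilon .
\end{equation}
Here $E_-$ has rank $2$ over $Z^+$ and rank $1$ over $Z^-$. The function $\epsilon\gamma_\epsilon:Z\to\R$ is the critical value of $G$ on the fibres. It is smooth in $\epsilon$ and in the base point, and its derivative with respect to $\epsilon$ at $0$ is the restriction of $z\widehat C_j+\widehat\Pi$ to $Z$. So $\gamma_\epsilon$ converges in the $C^1$ topology, on $Z^\pm$, to a positive multiple of $\pm g$.

By Lemma~\ref{lem:sextics}, zero is therefore a regular value of $\gamma_\epsilon$ on $Z$ and on $\partial Z$ for small $\epsilon$. Thus $G$ and $F$ have no singular zero in $T$. They have none in the rest of $M$ by compactness, and none in the other hemisphere by symmetry, so they are regular. Moreover the surface $\Omega=\{\gamma_\epsilon\leq0\}$ is isotopic to the union of $\Omega^+(g)\subset Z^+$ and $\Omega^-(g)\subset Z^-$.

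\medskip\noindent\emph{Step 3: homology of $S$.}
Fix $0<\eta<\rho^2/2$ such that $\det$ has no critical value in $[-\eta,0)$, on $M$ or on $\partial M$, and take $\epsilon\ll\eta$. Let
\[
N=S\cap T\cap\{y_-=0\}\qquad\text{and}\qquad S'=S\setminus N .
\]
By \eqref{eq:normal}, the set $N$ is compact and lies in the interior of $T$ in $M$. Choose a vector field tangent to $\partial M$, equal to $(-y_+,y_-)$ on $T$, along which $G$ strictly decreases on $\{-\eta\leq G\leq0\}$ away from the zero section of $T$. A trajectory starting in $S'$ stays in $S'$, since a backward trajectory from $N$ remains in $N$ until it leaves $S$. It also reaches $\{G\leq-\eta\}$. Otherwise it would come arbitrarily close to the zero section with $y_-\neq0$, and would then leave $T$ at a level close to $-\rho^2$. Hence $S'$ deformation retracts onto $M\cap\{G\leq-\eta\}$. This set is isotopic to $M\cap\{\det\leq-\eta\}$, so $S'$ has the homotopy type of $\Theta$.

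To compute $H_*(S,S')$, we use excision to keep only the part of $T$ lying over a collar neighbourhood of $\Omega$. We then contract $y_+$ to $0$, and push the base onto $\Omega$ by decreasing $\gamma_\epsilon$ while preserving $|y_-|$. By \eqref{eq:normal}, these deformations preserve $S$ and $S'$. What remains is the disc bundle of $E_-$ over $\Omega$, relative to the complement of its zero section. The Thom isomorphism gives
\[
P_t(S,S')\ =\ t^2P_t(\Omega^+(g))+t\,P_t(\Omega^-(g)).
\]
The connecting map $H_1(\Omega^+(g))\simeq H_3(S,S')\to H_2(S')$ sends a loop to the circle bundle $\{y_+=0,\ |y_-|=\rho\}$ over it. This circle bundle lies in $S'$ over the whole of $Z^+$, and the loop bounds in $Z^+$ by Lemma~\ref{lem:sextics}. So this map is zero. The connecting maps to $\tH_0(S')$ and $H_1(S')$ have rank at most $1$. Therefore, coefficient by coefficient,
\[
a_G=\tP_t(S)\ \geq\ \tP_t(\Theta)+P_t(S,S')-(1+t)^2\ =\ P_t(S,S')-t .
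\]
By Lemma~\ref{lem:sextics}, this reads
\begin{equation}\label{eq:lower}
a_{G_0}\geq 6t+15t^2\qquad\text{and}\qquad a_{G_1}\geq 11t+7t^2+3t^3 .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
In both cases $a_G(1)\geq21$. By Lemma~\ref{lem:proj} and \eqref{eq:h456}, one has $p_F(1)\leq10$ and $p_G(1)\leq22$. Lemma~\ref{lem:good}(1) gives
\[
22\ \geq\ p_G(1)\ \geq\ 2a_G(1)-2p_F(1)\ \geq\ 42-20 .
\]
So equality holds throughout: the extension $G$ is good, $p_F(1)=10$, and the inequalities \eqref{eq:lower} are equalities. Since $a_G=p_F+q_G^*$ has no constant term, neither has $p_F$. Its symmetry then forces $p_F=5t+5t^2$. Finally $q_{G_0}^*=t+10t^2$ and $q_{G_1}^*=6t+2t^2+3t^3$, which is the assertion.
\end{proof}

\subsection{Betti numbers of the real cubics}\label{sec:betti}
We can now prove Theorem~\ref{thm:main}. Put $e_k=1$ if $k\in I$, and $e_k=0$ otherwise. For all $m\geq4$, we define a regular form $F_m$ on $\R^{m+1}$ together with two good extensions $G_{m,0}$ and $G_{m,1}$. For $m=4$ they are given by Proposition~\ref{prop:seed}. Then we set
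\[
F_{m+1}=G_{m,e_{m+1}},
\]
and we let $G_{m+1,j}$ be the form obtained by applying Proposition~\ref{prop:step} with $G=F_{m+1}$ and $G'=G_{m,j}$.

Write $p_m$, $q_{m,j}$ and $q^*_{m,j}$ for the polynomials attached to these forms, and $s_{m,j}=q_{m,j}+q_{m,j}^*$. Proposition~\ref{prop:step} and the symmetry of $p_m$ give
\begin{equation}\label{eq:recq}
q_{m+1,j}=t\,p_m+t\,q^*_{m,j}\qquad\text{and}\qquad q^*_{m+1,j}=t\,p_m+q_{m,j}.
\end{equation}
Applying these relations twice, we get
\begin{equation}\label{eq:recs}
s_{m+2,j}\ =\ t\,s_{m,j}+2t\,p_{m+1}+(t+t^2)\,p_m .
\end{equation}
From Proposition~\ref{prop:seed} and \eqref{eq:recq}, the initial terms are
\begin{align*}
s_{4,0}&=h_5, & s_{4,1}&=9t+4t^2+9t^3=h_5+D_5,\\
s_{5,0}&=h_6, & s_{5,1}&=3t+18t^2+18t^3+3t^4=h_6+D_6 .
\end{align*}
Since $D_{k+2}=tD_k$, relation \eqref{eq:recs} shows that $s_{m,1}-s_{m,0}=D_{m+1}$ for all $m$. By Lemma~\ref{lem:good}(2), we thus have
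\[
p_{m+1}\ =\ s_{m,0}+e_{m+1}D_{m+1}.
\]
In particular $p_4=h_4$, $p_5=h_5+e_5D_5$ and $p_6=h_6+e_6D_6$. For $m\geq7$, relation \eqref{eq:recs} becomes
\begin{equation}\label{eq:recp}
p_m-3t\,p_{m-2}-(t+t^2)\,p_{m-3}\ =\ e_mD_m-t\,e_{m-2}D_{m-2}.
\end{equation}

Set $c_j=0$ for $j<0$. By \eqref{eq:recc}, the polynomial $c_j-3tc_{j-2}-(t+t^2)c_{j-3}$ equals $1$ for $j=0$, equals $-t$ for $j=2$, and vanishes otherwise. Hence the sequence $h_m+\sum_ke_kD_kc_{m-k}$ also satisfies \eqref{eq:recp}. It agrees with $p_m$ for $m=4,5,6$, so
\[
p_n\ =\ h_n+\sum_{k\in I}D_k\,c_{n-k}.
\]
By Lemma~\ref{lem:proj} and \eqref{eq:hodge}, any non-singular real cubic close enough to $\{F_n=0\}$ has the required Poincar\'e polynomial. This proves Theorem~\ref{thm:main}.\hfill\qed

\section{A brief panorama of maximal cubics}\label{sec:panorama}

\subsection{Small dimensions}
Maximal cubics of dimension at most $3$ are Hodge-expressive; see \cite{Kra} for threefolds. For $n=5,6,7$, Theorem~\ref{thm:main} gives the following Betti numbers of real loci.
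\[
\begin{array}{c|c|c}
n&\text{Hodge-expressive}&\text{not Hodge-expressive}\\\hline
5&(1,2,21,2,1)&(1,10,5,10,1)\\
6&(1,1,22,22,1,1)&(1,4,19,19,4,1)\\
7&(1,1,9,71,9,1,1)&(1,1,9+8i,\,71-16i,\,9+8i,1,1),\quad i=1,2,3
\end{array}
\]
The first row accounts for two of the three maximal types of \cite{FK}. The point of Proposition~\ref{prop:seed} is that these two fourfolds can be chosen with a common hyperplane section, of which both are good extensions.

\subsection{Large dimensions}
We now prove the four items of Corollary~\ref{cor:main}.

\medskip\noindent(1)
Consider the subsets $I$ all of whose elements have the parity of $n$. There are $2^{\lfloor(n-3)/2\rfloor}$ of them. Divide $\sum_{k\in I}D_kc_{n-k}$ by $(1-t)^2$ and evaluate at $t=1$. The result is $\sum_{k\in I}c_{n-k}(1)$, multiplied by $8$ or by $6$ according to the parity of $n$. By \eqref{eq:recc} one has $c_j(1)=(2^j+2(-1)^j)/3$. Each of the numbers $c_{2i}(1)=1,2,6,22,\ldots$ thus exceeds the sum of the previous ones. So the Poincar\'e polynomial determines $I$.

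\medskip\noindent(2)
Write $n=2l+5$ and take $I=\{5,7,\ldots,n\}$. By the Hodge index theorem, $\sigma(X)=H_{(-1,1)}(X)$. One has $D_{n-2i}(-1)=32(-1)^{l+1-i}$, and \eqref{eq:recc} gives $c_{2i}(-1)=2(-1)^i3^{i-1}$ for $i\geq1$. Hence
\[
\chi(\R X)-\sigma(X)\ =\ 32(-1)^{l+1}\Big(1+\sum_{i=1}^l2\cdot3^{i-1}\Big)\ =\ -32\,(-3)^l .
\]

\medskip\noindent(3)
Take $I=\{6\}$. The terms of lowest degree of the relevant polynomials are
\[
h_n=\binom{n+1}{2}t^m+\cdots,\qquad
D_6\,c_{n-6}=3t^{m-1}+3\Big(\binom{n-6}{3}-1\Big)t^m+\cdots,
\]
which gives the stated values. The ratio $b_m(\R X)/\sum_jh^{m,j}(X)$ is equivalent to $n$ as $n\to\infty$.

\medskip\noindent(4)
The space $A_n$ has dimension $\lfloor(n-1)/2\rfloor-\lfloor n/3\rfloor$ and contains the point given by $I=\emptyset$. For $n=6$ there is nothing more to prove. Otherwise, let $j$ run through the integers from $0$ to $n-5$ other than $1$. The order of vanishing of $D_{n-j}c_j$ at $t=0$ is
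\[
\mu(j)\ =\ \Big\lfloor\frac{n-j-3}{2}\Big\rfloor+\Big\lceil\frac j3\Big\rceil .
\]
This sequence goes from $\lfloor(n-3)/2\rfloor$ to $\lfloor n/3\rfloor$ by steps of size at most $1$, so it takes every intermediate value. Choose one $j$ for each of these $\dim A_n$ values. The cubics given by $I=\{n-j\}$ define points of $A_n$. The corresponding polynomials $D_{n-j}c_j$ have distinct orders of vanishing, so they are linearly independent.\hfill\qed

\subsection{Higher degrees}
The total Betti number of a hypersurface of degree $d$ in $\CP^n$ grows with $n$ like $(d-1)^n$. The step of Proposition~\ref{prop:step} roughly doubles the total Betti number of the real locus, and so keeps pace only when $d=3$. We do not know whether maximal hypersurfaces which are not Hodge-expressive exist in all dimensions in some degree $d\geq4$.

\end{document}
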